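\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title[Smooth dentable renormings in one step]{Smooth dentable renormings which are uniformly G\^ateaux in no direction: a one-step construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of A.~Quilis. The first says that every separable infinite-dimensional Banach space with a $C^k$-smooth norm has an equivalent $C^k$-smooth norm with dentable ball which is uniformly G\^ateaux in no direction. The second says that on $c_0(\Gamma)$ such a norm can be $C^\infty$-smooth and locally dependent on finitely many coordinates. Both follow from one explicit formula for the unit ball. No theorem on smooth approximation of norms is used, and as a result separability can be dropped.
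\end{abstract}
\maketitle

\section{Introduction}

Smoothness of a norm, even of high order, is a local condition on its unit sphere. In infinite dimensions it leaves room for a sequence of points at which the sphere looks more and more like the vertex of a cone. Such points spoil uniform differentiability, and they produce small slices of the ball. General references for these notions are \cite{DGZ93,HJ14,GMZ22}.

Quilis \cite{Qui22} used this picture to construct smooth norms with dentable ball which are uniformly G\^ateaux in no direction. His proof has three stages. First, a conical cap is cut into the ball at each point of an almost biorthogonal system, and the resulting norms are computed and estimated. Next, each of them is approximated by a smooth norm. This uses a theorem of H\'ajek and Talponen \cite{HT14} in separable spaces, and a theorem of Fabian, H\'ajek and Zizler on lattice norms \cite{FHZ97} in $c_0(\Gamma)$. Finally, the approximations are glued together by induction. A related scheme was later applied to rotundity by H\'ajek and Quilis \cite{HQ23}.

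In this note we write down the final ball directly. The idea is the following. If $f(v)=1$, then the familiar norm
\[
p(x)=|f(x)|+\|x-f(x)v\|
\]
has a vertex at $v$, because the second term vanishes there. If $f(v)$ is slightly \emph{smaller} than $1$, the shape hardly changes, but the operator $x\mapsto x-f(x)v$ becomes injective. Then $p$ is as smooth as $\|\cdot\|$ off the hyperplane $\ker f$, and there is nothing left to approximate. On $\ker f$ the norm $p$ equals $\|\cdot\|$, so this hyperplane plays no role once we intersect with a smaller ball. A sequence of such norms can therefore be combined in a single locally finite sum.

We prove the following two statements. Here LFC stands for local dependence on finitely many coordinates.

\begin{thmx}\label{thmA}
Let $k\in\mathbb{N}\cup\{\infty\}$, and let $X$ be an infinite-dimensional Banach space with a $C^k$-smooth norm. Then there is an equivalent $C^k$-smooth norm on $X$ which has a dentable unit ball and is uniformly G\^ateaux in no direction. If the given norm is LFC, so is the new one.
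\end{thmx}

\begin{thmx}\label{thmB}
Let $\Gamma$ be an infinite set. There is an equivalent $C^\infty$-smooth LFC norm on $c_0(\Gamma)$ which has a dentable unit ball and is uniformly G\^ateaux in no direction.
\end{thmx}

The two main theorems of \cite{Qui22} are Theorem~\ref{thmB} and the separable case of Theorem~\ref{thmA} without its last sentence. Separability is needed there for the approximation theorem, and we are not aware of an earlier proof of the nonseparable case. As shown in \cite{Qui22}, these theorems settle two problems of Guirao, Montesinos and Zizler, which we paraphrase.

\begin{question}[{\cite[52.1.2.1]{GMZ22}}]
Does each separable reflexive space of infinite dimension carry an equivalent norm that is Fr\'echet smooth without being uniformly G\^ateaux?
\end{question}

\begin{question}[{\cite[52.1.3.3]{GMZ22}}]
Can a $C^\infty$-smooth equivalent norm on $c_0$ have a dentable ball without extreme points?
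\end{question}

Theorem~\ref{thmA} answers the first question, since these spaces have $C^1$-smooth norms \cite{DGZ93}. Theorem~\ref{thmB} answers the second, since the ball of an LFC norm has no extreme points in infinite dimensions. Without smoothness, such a ball in $c_0$ goes back to Edelstein \cite{Ede73}.

Two ingredients of our proof are borrowed. The plan of placing near-vertices along an almost biorthogonal system with weak$^*$ null functionals is that of \cite{Qui22}. Smoothing a supremum by a locally finite sum of convex functions is the device behind Kuiper's norm on $c_0$ (see \cite{BF66} and \cite[Chapter~V]{DGZ93}), and \cite{Qui22} applies it to two norms at a time. Our contribution is the choice $f(v)<1$ and the one-step formula~\eqref{eq:F} that it permits. We neither use nor reprove the general gluing theorem of \cite{Qui22}.

Section~\ref{sec:prelim} fixes the terminology and proves a standard lemma on Minkowski functionals. Section~\ref{sec:basic} introduces the basic norms and their estimates. Section~\ref{sec:final} combines them and proves both theorems.

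\section{Notation and preliminaries}\label{sec:prelim}

Spaces are real, and $\|\cdot\|$ is the given norm of $X$. A norm is \emph{$C^k$-smooth} if it is $k$ times continuously Fr\'echet differentiable on $X\setminus\{0\}$. For a norm $\vertiii{\cdot}$ and $t>0$, write
\[
D(x,h,t)=\frac{\vertiii{x+th}+\vertiii{x-th}-2\vertiii{x}}{t}.
\]
The norm is \emph{uniformly G\^ateaux in the direction} $h\neq0$ if $\sup\{D(x,h,t):\vertiii{x}=1\}\to0$ as $t\to0^+$. A bounded set $B$ is \emph{dentable} if it has nonempty slices $\{x\in B: f(x)>a\}$, with $f\in X^*$ and $a\in\mathbb{R}$, of arbitrarily small diameter.

A function $F$ is \emph{LFC} on an open set if each point of the set has a neighborhood $W$ and functionals $g_1,\dots,g_m\in X^*$ such that $F(y)=F(z)$ whenever $y,z\in W$ and $g_i(y)=g_i(z)$ for all $i$. This property is preserved by finite sums, by composition with a bounded linear operator on the right, and by composition with any function on the left. A norm is LFC if it is LFC on $X\setminus\{0\}$.

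We use the Josefson--Nissenzweig theorem \cite{Jos75,Nis75}: \emph{the dual of every infinite-dimensional Banach space contains a weak$^*$ null sequence of norm-one functionals.} In the cases treated in \cite{Qui22} this is elementary. If $X$ is separable, let the $j$-th functional vanish on the first $j$ terms of a dense sequence. In $c_0(\Gamma)$, take distinct coordinate functionals.

The next lemma is well known (compare \cite[Chapter~5]{HJ14}). We include its proof.

\begin{lemma}\label{lem:gauge}
Let $F\colon X\to[0,\infty]$ be even, convex and lower semicontinuous, with $F(0)=0$. Suppose that $B=\{F\le1\}$ is bounded, and that $F$ is finite and $C^k$-smooth on an open set $U\supset B$. Then $B$ is the closed unit ball of an equivalent $C^k$-smooth norm. This norm is LFC if $F$ is LFC on $U$.
\end{lemma}

\begin{proof}
The set $B$ is a closed, bounded, convex and symmetric neighborhood of $0$, so it is the ball of an equivalent norm $\vertiii{\cdot}$. If $\vertiii{u}=1$, then $F(u)=1$ by continuity of $F$ on $U$. Conversely, if $F(u)=1$, then $F(\lambda u)\ge\lambda$ for $\lambda>1$ by convexity, so $\vertiii{u}=1$. Thus, for $x\ne0$, the number $\vertiii{x}$ is the only solution $s>0$ of $F(x/s)=1$. At $u=x/\vertiii{x}$, convexity gives $F'(u)u\ge F(u)-F(0)=1$. Hence $\frac{\partial}{\partial s}F(x/s)\neq0$ at $s=\vertiii{x}$, and the implicit function theorem shows that $\vertiii{\cdot}$ is $C^k$-smooth near $x$.

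Suppose that $F$ is determined by $g_1,\dots,g_m$ on a neighborhood $W$ of $u$. For $y,z$ close to $x$, both $y/\vertiii{y}$ and $z/\vertiii{y}$ lie in $W$. If $g_i(y)=g_i(z)$ for all $i$, then $F(z/\vertiii{y})=F(y/\vertiii{y})=1$, that is, $\vertiii{z}=\vertiii{y}$.
\end{proof}

\section{Norms with a rounded vertex}\label{sec:basic}

In this section $X$ is infinite-dimensional and $\|\cdot\|$ is $C^k$-smooth. For $n\ge0$ put $\varepsilon_n=1/(n+4)$, so that $1-\varepsilon_n\ge3/4$.

\subsection{Definition of the norms}

We need only a crude almost biorthogonal system, in which the functionals do not have to norm the vectors.

\begin{lemma}\label{lem:system}
There are $(x_n)_{n\ge1}$ in $X$ and a bounded weak$^*$ null sequence $(f_n)_{n\ge1}$ in $X^*$ with
\[
\|x_n\|\le\tfrac14,\qquad f_n(x_n)=1-2\varepsilon_n,\qquad |f_m(x_n)|\le\tfrac14\quad(m\ne n).
\]
\end{lemma}

\begin{proof}
Take a weak$^*$ null sequence $(g_j)$ with $\|g_j\|=9$, and vectors $y_j$ with $\|y_j\|\le1/8$ and $g_j(y_j)=1$. Suppose that $x_m$ and $f_m$ have been chosen for $m<n$. By the Bolzano--Weierstrass theorem, there is an infinite set $J\subset\mathbb{N}$ such that $|f_m(y_j-y_i)|\le1/4$ for all $i,j\in J$ and $m<n$. Fix $i\in J$, and take $j\in J$, $j>n$, so large that $|g_j(y_i)|\le1/2$ and $|g_j(x_m)|\le1/8$ for $m<n$. Put $x_n=y_j-y_i$. Since $g_j(x_n)\ge1/2$, there is $c_n\in(0,2]$ such that $f_n=c_ng_j$ satisfies $f_n(x_n)=1-2\varepsilon_n$. The required inequalities hold by these choices. The sequence $(f_n)$ is bounded and weak$^*$ null because $c_n\le2$ and $j>n$.
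\end{proof}

Fix such a system and define, for $n\ge1$, the equivalent norms
\[
p_n(x)=|f_n(x)|+\|x-f_n(x)x_n\|.
\]

\subsection{Estimates for the norms $p_n$}

The first three properties below will allow us to combine the norms. The last two describe the shape of the ball of $p_n$ near $x_n$.

\begin{lemma}\label{lem:estimates}
For all $m,n\ge1$ and $x,h\in X$:
\begin{itemize}
\item[(i)] $p_n(x)\le\|x\|+2|f_n(x)|$;
\item[(ii)] $p_m(x_n)\le1-\varepsilon_m$;
\item[(iii)] $p_n$ is $C^k$-smooth on $X\setminus\ker f_n$, and is LFC there if $\|\cdot\|$ is LFC;
\item[(iv)] $p_n(x_n+h)\to1+\|h\|$ as $n\to\infty$;
\item[(v)] if $p_n(x)\le1$ and $f_n(x)>1-3\varepsilon_n$, then $\|x-x_n\|<4\varepsilon_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is the triangle inequality.

(ii) For $m\ne n$, part (i) gives $p_m(x_n)\le3/4$. For $m=n$, we have $p_n(x_n)=1-2\varepsilon_n+2\varepsilon_n\|x_n\|\le1-\varepsilon_n$.

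(iii) We have $f_n\bigl(x-f_n(x)x_n\bigr)=2\varepsilon_nf_n(x)$. So, off $\ker f_n$, neither the absolute value nor the norm in the definition of $p_n$ is evaluated at zero.

(iv) Since $\varepsilon_n\to0$ and $f_n(h)\to0$,
\[
p_n(x_n+h)=|1-2\varepsilon_n+f_n(h)|+\|h+(2\varepsilon_n-f_n(h))x_n\|\longrightarrow1+\|h\|.
\]

(v) Put $d=1-f_n(x)<3\varepsilon_n$. From $p_n(x)\le1$ we get $\|x-f_n(x)x_n\|\le d$. Hence $\|x-x_n\|\le d+d\|x_n\|<4\varepsilon_n$.
\end{proof}

\section{Assembling the final norm}\label{sec:final}

For $n\ge0$, fix a convex nondecreasing $C^\infty$-smooth function $\varphi_n\colon\mathbb{R}\to[0,\infty)$ which vanishes on $(-\infty,1-\varepsilon_n]$ and has $\varphi_n(1)=1$. By convexity, $\varphi_n(t)>1$ for $t>1$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Define
\begin{equation}\label{eq:F}
F(x)=\varphi_0(2\|x\|)+\sum_{n=1}^\infty\varphi_n\bigl(p_n(x)\bigr),\qquad B=\{x\in X:F(x)\le1\}.
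\end{equation}
As a sum of nonnegative, even, continuous convex functions, $F$ is even, convex and lower semicontinuous. Also $F(0)=0$. Because of the first term, $\|x\|\le1/2$ on $B$. So $B$ is bounded and lies in the open set $U=\{x:\|x\|<3/4\}$.

\smallskip
\emph{Smoothness.} Fix $x\in U$, and define $a>0$ by $\|x\|+5a=3/4$. Since $(f_n)$ is bounded,
\[
W=\Bigl\{y\in X:\ \|y\|<\|x\|+a,\ \ \sup_n|f_n(y-x)|<a\Bigr\}
\]
is an open neighborhood of $x$. If $|f_n(x)|\le a$, then Lemma~\ref{lem:estimates}(i) gives $p_n\le\|x\|+5a=3/4$ on $W$, so $\varphi_n\circ p_n$ vanishes on $W$. Only finitely many indices $n$ remain, as $(f_n)$ is weak$^*$ null. For these, $W$ misses $\ker f_n$, so $\varphi_n\circ p_n$ is $C^k$-smooth on $W$ by Lemma~\ref{lem:estimates}(iii). The first term of $F$ vanishes near $0$, so it is $C^k$-smooth everywhere.

Thus $F$ is finite and $C^k$-smooth on $U$. The same argument shows that $F$ is LFC on $U$ if $\|\cdot\|$ is LFC. By Lemma~\ref{lem:gauge}, $B$ is the ball of an equivalent $C^k$-smooth norm $\vertiii{\cdot}$, which is LFC if $\|\cdot\|$ is.

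From now on we use only two facts about this norm:
\begin{equation}\label{eq:two}
p_n\le\vertiii{\cdot}\qquad\text{and}\qquad x_n\in B\qquad(n\ge1).
\end{equation}
The first holds because $F(x)\le1$ forces $p_n(x)\le1$. The second holds because $F(x_n)=0$, by Lemma~\ref{lem:estimates}(ii) and $2\|x_n\|\le1/2$.

\smallskip
\emph{Dentability.} The slice $\{x\in B:f_n(x)>1-3\varepsilon_n\}$ contains $x_n$. By \eqref{eq:two} and Lemma~\ref{lem:estimates}(v), its $\|\cdot\|$-diameter is at most $8\varepsilon_n$, which tends to $0$.

\smallskip
\emph{Failure of uniform G\^ateaux smoothness.} We have $1-2\varepsilon_n\le p_n(x_n)\le\vertiii{x_n}\le1$. So the unit vectors $z_n=x_n/\vertiii{x_n}$ satisfy $\vertiii{z_n-x_n}\to0$. For any $h\ne0$ and $t>0$, \eqref{eq:two} and Lemma~\ref{lem:estimates}(iv) give
\[
\liminf_n\vertiii{z_n\pm th}\ge\lim_n p_n(x_n\pm th)=1+t\|h\|.
\]
Hence $\sup_nD(z_n,h,t)\ge2\|h\|$ for every $t>0$, and $\vertiii{\cdot}$ is not uniformly G\^ateaux in the direction $h$.
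\end{proof}

For $c_0(\Gamma)$ it remains to supply one smooth LFC norm to start from. We recall Kuiper's.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $G(x)=\sum_{\gamma\in\Gamma}\varphi_0(|x(\gamma)|)$ for $x\in c_0(\Gamma)$. The function $t\mapsto\varphi_0(|t|)$ is even, convex and $C^\infty$-smooth, and it vanishes on $[-3/4,3/4]$. On the set $\{y:\|y-x\|_\infty<1/4\}$, only the finitely many $\gamma$ with $|x(\gamma)|>1/2$ contribute to the sum. So $G$ is even, convex, $C^\infty$-smooth and LFC on $c_0(\Gamma)$. Moreover, $G(0)=0$, and $\|x\|_\infty\le1$ whenever $G(x)\le1$. Lemma~\ref{lem:gauge} yields an equivalent $C^\infty$-smooth LFC norm on $c_0(\Gamma)$. Now apply Theorem~\ref{thmA} to this norm.
\end{proof}

\end{document}
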